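\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A short proof of the max inequality for spectral invariants.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanny showed, in four settings, that the spectral invariant of a sum of disjointly supported Hamiltonians does not exceed the largest spectral invariant of a summand. We deduce all four theorems from one formula, with somewhat weaker hypotheses in the monotone cases. The proof uses no bifurcation diagram, no perturbation of a family of Hamiltonians and no exact index computation.
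\end{abstract}

\section{Introduction and results.}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. For $H:M\times S^1\to\R$, let $c(H)$ be the spectral invariant of Schwarz and Oh \cite{Sch,Oh05} associated with the fundamental class. When $H_1,\dots,H_N$ have disjoint supports, the triangle inequality bounds $c(H_1+\dots+H_N)$ by $\sum_i c(H_i)$. Estimates for the Poisson bracket invariant of a cover call for bounds that do not grow with $N$, and such bounds were found by Polterovich \cite{Pol}, Seyfaddini \cite{Sey} and Ishikawa \cite{Ish}. Humili\`ere, Le Roux and Seyfaddini \cite{HLS} obtained the exact value $\max_i c(H_i)$ for supports in disjoint incompressible Liouville domains of an aspherical manifold (see also \cite{GT}), and showed that this value can be wrong on $S^2$. Tanny \cite[Theorems 1--4]{Tan} then established the \emph{max inequality}
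\begin{equation}\label{eq:max}
c(H_1+\dots+H_N)\le\max\{c(H_1),\dots,c(H_N)\}
\end{equation}
in four settings on rational and monotone manifolds. This note gives one short proof of these four theorems.

\subsection{The max inequality.}

By a \emph{contact domain} we mean an open set $U\subset M$ with smooth boundary, together with a vector field $Y$ defined near $\partial U$, such that:
\begin{itemize}[nosep]
\item $\mathcal L_Y\omega=\omega$, and $Y$ points transversally out of $U$;
\item $\partial U$ is incompressible, that is, $\pi_1(\partial U)\to\pi_1(M)$ is injective.
\end{itemize}
The form $\lambda:=\iota_Y\omega|_{\partial U}$ is a contact form. We write $R$ for its Reeb field and put $\xi:=\ker\lambda$.

A \emph{Reeb orbit} will always be closed and contractible, and may be multiply covered. For each Reeb orbit $\gamma$ we choose a capping disk in $\partial U$. We denote by $T(\gamma)$ the period of $\gamma$, and by $\mu(\gamma)$ the lower Conley--Zehnder index of the linearized Reeb flow on $\xi$, trivialized over this disk (see Section~\ref{sec:index}). For non-degenerate $\gamma$ this is the usual contact Conley--Zehnder index. Let $T_{\min}\in(0,\infty]$ be the infimum of the periods.

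The domain is \emph{$\sigma$-extendable} if the flow of $Y$ starting on $\partial U$ exists for all times in $[0,\log(1+\sigma))$. In that case $(1+\sigma)U$ denotes the union of $U$ and the region swept out by this flow.

\begin{thm}\label{thm:main}
Let $H_1,\dots,H_N$ be Hamiltonians with compact supports in contact domains $U_1,\dots,U_N$, respectively. Suppose that each pair $(U,H)=(U_i,H_i)$ satisfies one of the following conditions.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\omega(\pi_2(M))=\kappa\Z$, the domain $U$ is $\sigma$-extendable, and $c(H)<\min\{\kappa,\sigma T_{\min}\}$.
\item There is $T_0>c(H)$ such that $T_0\Z$ contains $\omega(\pi_2(M))$ and the periods of all Reeb orbits.
\item $\omega=\kappa c_1$ on $\pi_2(M)$ with $\kappa\le0$, and every Reeb orbit has $\mu(\gamma)\ge1-n$.
\item $\omega=\kappa c_1$ on $\pi_2(M)$ with $\kappa>0$, $c(H)<\kappa$, and every Reeb orbit has
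\begin{equation}\label{eq:D}
2T(\gamma)\le\kappa\,\bigl(\mu(\gamma)+n-3\bigr).
\end{equation}
\end{enumerate}
Put $V_i:=(1+\sigma_i)U_i$ in case {\rm(A)} and $V_i:=U_i$ in the other cases. If the sets $V_i$ are pairwise disjoint, then \eqref{eq:max} holds.
\end{thm}

Cases (A) and (B) give Theorems 1 and 2 of \cite{Tan}. Case (C) contains Theorem 3 there, which asks for $\mu(\gamma)\ge0$. Case (D) contains Theorem 4 there, which asks for $n\ge2$, $c(H)<\kappa$, $\mu(\gamma)\ge n+1$ and
\begin{equation}\label{eq:C}
C(U):=\sup_\gamma\frac{2T(\gamma)}{\mu(\gamma)-n+1}\le\kappa .
\end{equation}
Indeed, these assumptions yield $2T(\gamma)\le\kappa(\mu(\gamma)-n+1)\le\kappa(\mu(\gamma)+n-3)$. We do not require the Reeb flow to be non-degenerate, and the Hamiltonians may change sign. The other results of \cite{Tan}, on disks in $S^2$ and on uniform bounds for $c$, are not treated here.

\subsection{The method and its relation to earlier work.}

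The reduction of \eqref{eq:max} to \emph{spectral killers}, functions whose addition brings $c(H)$ down to zero, is due to Seyfaddini \cite{Sey}. The idea of killing $c(H)$ by subtracting a radial plateau of height $c(H)$ is Tanny's \cite{Tan}, and so is the balance between period and index in the monotone cases. We keep these ideas. What changes is the proof that the killer works.

In \cite{Tan} the spectral invariant is traced through a bifurcation diagram while the plateau deepens. For this, the periodic orbits are confined to the two corners of the plateau and their actions are followed approximately as they are born. The family is perturbed to a non-degenerate one, and Robbin--Salamon indices are computed in order to identify a ``relative $n$-spectrum''. Case (A) has a construction of its own.

Our observation is that no orbit has to be followed. We raise $H$ outside the domain and look at one value of the parameter at a time. An orbit outside the support of $H$, wherever it lies on the slope, cannot then realize the spectral invariant in a certain fixed interval $[c(H),b)$. In the monotone cases this holds for every monotone cutoff and needs only a one-sided index bound. In case (B) it holds for a logarithmic cutoff. The familiar fact that the action spectrum contains no interval does the rest.

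Later work on locality goes by chain-level methods and has different hypotheses or conclusions. Buhovsky and Tanny \cite{BT} prove \eqref{eq:max} for non-negative Hamiltonians whose supports have wide disjoint collars, using an energy bound for Floer trajectories. Sun \cite[Lemma 3.4]{Sun} proves a max formula on $\mathbb{C}P^n$ by a Mayer--Vietoris argument in the style of \cite{Var}, which compares two Hamiltonians with their pointwise maximum and minimum. Alizadeh and Deshmukh \cite[Corollary 1.4]{AD} bound the spectral invariant of the sum by the largest displacement energy of the domains, on any closed manifold. We use none of these results.

\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} lists the standard facts we need. Section~\ref{sec:killers} reduces Theorem~\ref{thm:main} to finding an interval that the numbers \eqref{eq:value} avoid. Section~\ref{sec:gap} exhibits this interval in each case.

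\section{Preliminaries.}\label{sec:prelim}

In all four cases $\omega(\pi_2(M))$ is a discrete subgroup of $\R$, and we assume this from now on.

\subsection{Spectral invariants.}

We use the sign conventions of \cite{Tan}. Thus $\omega(X_F,\cdot)=-dF$, and a contractible $1$-periodic orbit $x$ of $F$ with capping disk $u$ has action
\[
\cA_F(x,u)=\int_0^1F(x(t),t)\,dt-\int_u\omega .
\]
The set $\spec(F)$ of all such actions has measure zero \cite{Oh02}. The Conley--Zehnder index $\CZ$ equals $n$ at a non-degenerate minimum of a $C^2$-small function. Attaching a sphere $B\in\pi_2(M)$ to the capping subtracts $\omega(B)$ from the action and adds $2c_1(B)$ to the index.

Floer theory enters only through the following three properties; see \cite{Oh05,Ush} and \cite[Section 12.4]{MS}.
\begin{itemize}
\item (stability) $\min(F-G)\le c(F)-c(G)\le\max(F-G)$.
\item (subadditivity) $c(F+G)\le c(F)+c(G)$ if $F$ and $G$ have disjoint supports.
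\item (spectrality) If $F$ is non-degenerate, then $c(F)$ is the action of a capped orbit with $\CZ=-n$.
\end{itemize}

\subsection{The lower Conley--Zehnder index.}\label{sec:index}

For a path $\Psi$ in $\Sp(2m)$ starting at the identity, $\mu(\Psi)$ is the lower limit of $\CZ(\Psi')$ as non-degenerate paths $\Psi'$ converge uniformly to $\Psi$. This integer is additive under direct sums and differs from the mean index by at most $m$; see \cite[Section 4.1]{GG20}. A path of unipotent matrices has mean index zero, so
\begin{equation}\label{eq:unip}
\mu(\Psi)\ge-m\qquad\text{if every $\Psi(t)$ is unipotent.}
\end{equation}
For a capped Hamiltonian orbit, $\mu(x,u)$ is the lower index of the linearized flow in a trivialization over $u$.

The next lemma is the usual passage to a \emph{carrier} of the spectral invariant, as in \cite[Section 3]{GG12}.

\begin{lemma}\label{lem:carrier}
Every Hamiltonian $F$ has a contractible $1$-periodic orbit $x$ such that, for each capping $u$ of $x$, there is $B\in\pi_2(M)$ with
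\[
c(F)=\cA_F(x,u)+\omega(B)\qquad\text{and}\qquad 2c_1(B)\ge\mu(x,u)+n .
\]
\end{lemma}

\begin{proof}
Take non-degenerate $F_j\to F$ in $C^\infty$, and capped orbits $(x_j,u_j)$ of $F_j$ with action $c(F_j)$ and index $-n$. Along a subsequence, $x_j$ converges in $C^1$ to a contractible orbit $x$ of $F$. Given $u$, extend it by a thin cylinder to a capping $v_j$ of $x_j$, and write $v_j=u_j\#B_j$. Then
\[
\omega(B_j)=c(F_j)-\cA_{F_j}(x_j,v_j),\qquad 2c_1(B_j)=\CZ(x_j,v_j)+n .
\]
The first expression tends to $c(F)-\cA_F(x,u)$. It lies in a discrete group, so it eventually equals its limit. The second is eventually at least $\mu(x,u)+n$, by the definition of $\mu$. Take $B=B_j$ with $j$ large.
\end{proof}

\section{Spectral killers from a gap.}\label{sec:killers}

We begin with Seyfaddini's reduction \cite{Sey}, in a form that only asks to kill $c(H_i)$ approximately.

\begin{claim}\label{clm:reduction}
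Let $H_i$ be supported in pairwise disjoint open sets $V_i$. Suppose that whenever $0<\theta<c(H_i)$ there is a smooth $\chi:M\to[0,1]$, supported in $V_i$, with $c(H_i-\theta\chi)=c(H_i)-\theta$. Then \eqref{eq:max} holds.
\end{claim}

\begin{proof}
Let $m:=\max_ic(H_i)$. If $m\le0$, subadditivity suffices. Otherwise fix $\eta>0$. If $c(H_i)>\eta$, put $K_i:=\theta\chi$ with $\theta=c(H_i)-\eta$; if not, put $K_i:=0$. Then $c(H_i-K_i)\le\eta$ for all $i$, and $\sum_iK_i\le m$ because the supports are disjoint. By stability and subadditivity,
\[
c\Bigl(\sum_iH_i\Bigr)\le c\Bigl(\sum_i(H_i-K_i)\Bigr)+m\le N\eta+m .
\]
Let $\eta\to0$.
\end{proof}

From now on we fix one triple $(U,V,H)=(U_i,V_i,H_i)$ and numbers
\[
0<\theta<a:=c(H).
\]
The flow of $Y$ for time $\log s$ identifies a collar at the outer edge of $V$ with $\partial U\times(1-\epsilon,s_+)$, in such a way that $\omega=d(s\lambda)$. Here $s_+=1+\sigma$ in case (A), and $s_+=1$ otherwise. (The collar is embedded in case (A) because a flow line that has left $U$ cannot return to $\partial U$.) We take $\epsilon$ so small that the collar misses the compact set $\supp H\subset M$.

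A \emph{profile} is a smooth non-decreasing function $r:(1-\epsilon,s_+)\to[0,1]$ that equals $0$ near the left end and $1$ near the right end. Given a profile, define $\rho:M\to[0,1]$ to be $r(s)$ on the collar, $0$ on the rest of $V$, and $1$ outside $V$. Put
\[
F_\tau:=H+\tau\rho,\qquad 0\le\tau\le\theta .
\]

\begin{lemma}\label{lem:value}
For each $\tau$, either $c(F_\tau)\in\spec(H)$, or
\begin{equation}\label{eq:value}
c(F_\tau)=h-sT+\omega(B)
\end{equation}
for some $h\in[0,\theta]$, $s\in(1-\epsilon,s_+)$ and $B\in\pi_2(M)$, where one of the following holds:
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item $T=0$ and $c_1(B)\ge0$;
\item $T=\tau r'(s)$ is the period of a Reeb orbit $\gamma$, and $2c_1(B)\ge\mu(\gamma)+n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:carrier} to $F_\tau$, and let $x$ be the resulting orbit. Since $\rho$ vanishes near $\supp H$, the flow of $F_\tau$ is that of $H$ on $\supp H$ and that of $\tau\rho$ on the complement, and both sets are invariant. If $x$ lies in $\supp H$, it is an orbit of $H$ with the same actions, and so $c(F_\tau)\in\spec(H)$.

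Otherwise $F_\tau=\tau\rho$ near $x$, and this function takes a constant value $h\in[0,\theta]$ along $x$. The flow of $\tau\rho$ is the identity off the collar, and on the collar it is
\[
(y,s)\longmapsto\bigl(\varphi_R^{\,t\tau r'(s)}(y),\,s\bigr).
\]
Its differential preserves the symplectic splitting $\xi\oplus\langle\partial_s,R\rangle$. On $\xi$ it is the linearized Reeb flow. On the second summand it is the unipotent map $R\mapsto R$, $\partial_s\mapsto\partial_s+t\tau r''(s)R$.

If $x$ is constant, take the constant capping $u$. The action is $h$. The linearized flow is unipotent, so $\mu(x,u)\ge-n$ by \eqref{eq:unip}. Lemma~\ref{lem:carrier} now gives \eqref{eq:value} and (i), with $s$ arbitrary.

If $x$ is not constant, it lies on a level $s$ and traverses a closed Reeb trajectory $\gamma$ of period $T=\tau r'(s)>0$. By incompressibility, $\gamma$ is contractible in $\partial U$. Let $u$ be the chosen capping of $\gamma$, placed on the level $s$. The action is $h-sT$ by Stokes' theorem. Additivity and \eqref{eq:unip} give $\mu(x,u)\ge\mu(\gamma)-1$. Lemma~\ref{lem:carrier} now gives \eqref{eq:value} and (ii).
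\end{proof}

\begin{prop}\label{pro:gap}
Suppose there are a profile $r$ and $b\in(a,\infty]$ such that, for all $\tau\in[0,\theta]$, no number of the form \eqref{eq:value} subject to {\rm(i)} or {\rm(ii)} lies in $[a,b)$. Then $\chi:=1-\rho$ is supported in $V$ and satisfies $c(H-\theta\chi)=a-\theta$.
\end{prop}

\begin{proof}
By stability, $\tau\mapsto c(F_\tau)$ is continuous and non-decreasing, so its image is an interval $[a,a']$. By Lemma~\ref{lem:value} and the hypothesis, $[a,a']\cap[a,b)$ is contained in $\spec(H)$, which has measure zero. Hence $a'=a$, and $c(H-\theta\chi)=c(F_\theta-\theta)=a-\theta$.
\end{proof}

\section{Finding the gap in each setting.}\label{sec:gap}

By Claim~\ref{clm:reduction} and Proposition~\ref{pro:gap}, it remains to choose $r$ and $b$. Throughout, $v=h-sT+\omega(B)$ denotes a number as in \eqref{eq:value}, and we must show that $v\notin[a,b)$. Recall that $0\le h\le\theta<a$.

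\subsection{Rational manifolds.}

\noindent\emph{Case} (A). Take $b=\kappa$. The profile is defined on an interval of length greater than $\sigma$, and $\theta<\sigma T_{\min}$. We can therefore choose it with $\theta r'<T_{\min}$. This rules out (ii), so $v\in[0,a)+\kappa\Z$. This set misses $[a,\kappa)$.

\medskip
\noindent\emph{Case} (B). Take $b=T_0$. Since $\int_{1-\epsilon}^1\frac{ds}{1-s}=\infty$, we can choose a profile with
\[
\theta\,(1-s)\,r'(s)<a-\theta\qquad\text{for all }s.
\]
Then $0\le(1-s)T<a-\theta$, and so
\[
v=\bigl(h+(1-s)T\bigr)+\bigl(\omega(B)-T\bigr)\in[0,a)+T_0\Z .
\]
This set misses $[a,T_0)$.

\subsection{Negatively monotone manifolds.}

\noindent\emph{Case} (C). Take $b=\infty$ and any profile. Since $\mu(\gamma)\ge1-n$, both (i) and (ii) give $c_1(B)\ge0$. Hence $\omega(B)=\kappa c_1(B)\le0$, and $v\le h<a$.

\subsection{Positively monotone manifolds.}

\noindent\emph{Case} (D). Take $b=\kappa$ and any profile. Under (i), $v$ lies in $[0,a)+\kappa\Z$, which misses $[a,\kappa)$. Under (ii) we have $h\ge0$ and $s<1$, so \eqref{eq:D} gives
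\begin{equation}\label{eq:pos}
v\ \ge\ -T+\frac\kappa2\bigl(\mu(\gamma)+n-1\bigr)\ \ge\ \kappa .
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}
The proof of Theorem 4 in \cite{Tan} is written for non-degenerate Reeb flows, but Section 6 there also defines $C(U)$ for degenerate ones, by approximation. The condition $C(U)\le\kappa$ then means that, for all $L,\eta>0$, the boundary $\partial U$ is a limit of non-degenerate hypersurfaces whose orbits of period at most $L$ have ratio at most $\kappa+\eta$ in \eqref{eq:C}. We understand the convergence to include $C^1$-convergence of the Reeb fields. Our argument covers this version too, for $n\ge2$ and $\mu\ge n$ on $\partial U$.

Fix the profile first and put $L:=\theta\max r'$, so that only periods $T\le L$ occur in (ii). Build $\rho$ on the collar of an approximating hypersurface. If the hypersurface is close enough to $\partial U$, then $\rho$ still vanishes near $\supp H$, and $1-\rho$ is still supported in $U$. Moreover, its orbits of period at most $L$ have $\mu\ge n$, by the Arzel\`a--Ascoli theorem and semicontinuity of $\mu$. These orbits therefore satisfy
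\[
\frac\kappa2\bigl(\mu(\gamma)-n+1\bigr)\ge\frac{\kappa T}{\kappa+\eta}\ge T-\frac{L\eta}\kappa ,
\]
and the first inequality in \eqref{eq:pos} gives $v\ge\kappa-L\eta/\kappa$. For small $\eta$ this bound exceeds $a$, and we take it as $b$.
\end{rem}

\end{document}
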